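\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\vv}{\mathsf v}
\newcommand{\jj}{\mathsf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{\Large\textbf{Spectral shift function and Levinson's theorem near $\boldsymbol{\pm m}$
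for Dirac operators with magnetic fields of variable direction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $3$-dimensional Dirac operator with a bounded, non-decaying magnetic field $B$ of
variable direction, under a positivity condition which holds for instance if
$\sup|(B_1,B_2)|<\inf B_3$. For matrix potentials of arbitrary sign and of order $|x|^{-\nu}$,
$\nu>3$, we describe the singularities of the spectral shift function at $\pm m$ and prove a
generalised Levinson theorem. If the field is ergodic (periodic, quasi-periodic or random), the
leading coefficients are given by an X-ray transform of the potential, averaged over a
distribution of asymptotic velocities. The Levinson ratio keeps the value known for fields of
constant direction, but the number of bound states does not: for a scalar potential behaving as
$-|x|^{-\nu}$ and a given mean field, it is asymptotically minimal if and only if the direction
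is constant.
\end{abstract}

\tableofcontents

%---------------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------------

In a constant magnetic field, a Dirac particle with energy close to $\pm m$ lies in the lowest
Landau level and moves freely along the field \cite{Tha92}. Each of the points $\pm m$ thus
behaves as a superposition of infinitely many one-dimensional thresholds. As a consequence, a
short-range potential can create infinitely many eigenvalues, the scattering phase can diverge,
and Levinson's theorem becomes a relation between two rates of divergence.

Such a relation was found by Fern\'andez and Raikov \cite{FR04} for Schr\"odinger operators with
constant field. Raikov \cite{Rai10} obtained it for Pauli operators, and Tiedra de Aldecoa
\cite{Tie11} for Dirac operators, with non-constant fields $(0,0,b(x_1,x_2))$ and sign-definite
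potentials. The article \cite{Tie11} is our starting point. Potentials of variable sign were
recently treated by Bruneau, Levitina and Miranda \cite{BLM26} for Schr\"odinger operators with
constant field. Related results on eigenvalues, resonances and limiting absorption are in
\cite{IT98,RT07,Sam12}. In all these works the field has constant direction, and the proofs start
by separating the longitudinal variable. Eigenvalue asymptotics for fields varying slowly at
infinity are discussed in \cite{Ivr16}. To our knowledge, the threshold behaviour of the spectral
shift function has not been determined for fields whose direction keeps varying throughout
space, not even for small periodic perturbations of a constant field. This is the problem we
address.

Our setting is the following. Let $B=\operatorname{curl}A$ be a bounded continuous field on
$\R^3$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, let $m>0$, and put
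$$
D:=\sigma\cdot(-i\nabla-A),\qquad
H_0:=\begin{pmatrix}m&D\\D&-m\end{pmatrix},\qquad H:=H_0+V.
$$
The potential $V$ is a measurable hermitian $4\times4$ matrix function, of norm at most
$C\langle x\rangle^{-\nu}$ with $\nu>3$. Its upper and lower diagonal $2\times2$ blocks are written
$V^+$ and $V^-$. On the field we assume that
\begin{equation}\label{chiral}
D^2+\theta\sigma_3\ge c\qquad\hbox{for some }\theta,c>0.
\end{equation}
Since $\sigma_3=i[D,x_3]$, this says that the low energy states of $D$ move upwards. The condition
holds for the fields of \cite{Rai10,Tie11}, and for every field with
$\sup|(B_1,B_2)|<\inf B_3$. It also holds for all large multiples of any bounded uniformly
continuous field with $\inf B_3>0$ (Lemma \ref{examples}).

Let $\xi$ be the spectral shift function for the pair $(H,H_0)$, and set
\begin{equation}\label{sgamma}
s=s(\lambda):=m^{-1}|\lambda^2-m^2|^{1/2},\qquad\gamma:=\frac2{\nu-1}\in(0,1).
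\end{equation}
In Theorems \ref{inside}(a) and \ref{outside}(a) we express $\xi$ on both sides of $\pm m$ through
an operator $W(V^\pm)$ acting on the solutions of $D\psi=0$. The result is a Levinson formula
(Corollary \ref{Levinson}): if $V^+\le0$ and $\lambda_j$ are the eigenvalues of $H$ in $(0,m)$, then
$$
\xi(\lambda)=-\frac1\pi\sum_j\arctan\sqrt{\frac{m^2-\lambda_j^2}{\lambda^2-m^2}}+o(s^{-\gamma})
\qquad\hbox{as }\lambda\searrow m.
$$
No homogeneity of the field is needed here.

Our main result concerns ergodic fields with mean $\overline B\ne0$. To such a field we associate
a deterministic finite measure $\mu$ on the unit ball of $\R^3$, the distribution of the
asymptotic velocities at zero energy. It obeys the sum rule
$\int w\,\dd\mu(w)=\overline B/2\pi$. For a hermitian $2\times2$ matrix function $u$, put
\begin{equation}\label{Xray}
X_wu(y):=\frac12\int_\R\tr\big[(1+\sigma\cdot w)\,u(y+tw)\big]\dd t,\qquad
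\mathsf C(u):=\int|w|\,\big|\{y\in w^\perp\mid X_wu(y)>1\}\big|\,\dd\mu(w).
\end{equation}
Suppose that $V^\pm=u^\pm+o(|x|^{-\nu})$ with $u^\pm$ homogeneous of degree $-\nu$. Theorems
\ref{inside}(b) and \ref{outside}(b) state that, almost surely,
$$
\lim_{\lambda\to\pm m,\,|\lambda|<m}s^\gamma\xi(\lambda)=\mp\mathsf C(\mp u^\pm),\qquad
\lim_{\lambda\to\pm m,\,|\lambda|>m}s^\gamma\xi(\lambda)
=\frac{\mathsf C(u^\pm)-\mathsf C(-u^\pm)}{2\cos\big(\pi/(\nu-1)\big)}\,.
$$
So the Levinson ratio of \cite{FR04,Rai10,Tie11} does not depend on the geometry of the field.
In those works the coefficients themselves depend on the field only through its mean. Theorem
\ref{rigid} shows that this is special to constant direction: for $u=|x|^{-\nu}$, the coefficient
$\mathsf C(u)$ is \emph{strictly} larger than for the constant field $\overline B$, unless $B$ is
everywhere parallel to $\overline B$. We also show that the trace class property assumed in
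\cite{Tie11} follows from the decay of $V$ alone (Proposition \ref{traceclass}). We make no claim
for fields violating \eqref{chiral}, and for rapidly decaying $V$ we obtain the Levinson formula
but not the rate of divergence.

The proofs replace the lowest Landau level by the space of solutions of $D\psi=0$, with the flux
through a horizontal plane as scalar product. On this space we construct commuting velocity
operators and prove a limit theorem of Szeg\H o type (Theorem \ref{Szego}). Several ingredients
have antecedents. A positive commutator with a coordinate is used for quantum Hall edge states
in \cite{FGW00}. Asymptotic velocities are classical for periodic operators \cite{AK98}, and so
are quotient $C^*$-algebras in the study of Szeg\H o theorems \cite{HRS01}. The sum rule is the
chiral magnetic effect of physics \cite{NN83,Vil80}, whose stability under disorder is discussed
in \cite{AB16}. The splitting of the weighted resolvent follows the scheme of
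\cite{FR04,Rai10,Tie11}.

We end with some notation. We write $x=(x_\perp,x_3)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$\sigma_0=1$. The symbol $1_n$ denotes the characteristic function of the slab $n\le x_3<n+1$, and
$\tr$ the trace on $\C^2$. The Schatten classes are $S_p$, $p>0$; recall that $\|\cdot\|_p^p$ is
subadditive for $p\le1$. The number of eigenvalues of $\pm T$ above $r>0$ is $n_\pm(r;T)$, and
$n_*(r;T):=n_+(r;|T|)$. These functions satisfy the Weyl inequalities
$n(r+r';T+T')\le n(r;T)+n(r';T')$. The spectral measure of $T$ is $E^T$.

%---------------------------------------------------------------------------
\section{Unperturbed operator}\label{secD}
%---------------------------------------------------------------------------

The following assumption is in force in the whole paper.

\begin{Assumption}\label{assB}
The potential $A$ is continuous, its distributional curl $B$ is bounded and continuous, and
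\eqref{chiral} holds in the sense of forms.
\end{Assumption}

We first recall facts valid for any bounded field. Let $\Pi:=-i\nabla-A$. The operator $D$ is
essentially selfadjoint on $C^\infty_c$, its domain is $\{\psi\in L^2\mid D\psi\in L^2\}$, and
$D^2=\Pi^2-\sigma\cdot B$. The diamagnetic inequality \cite{AHS78} therefore gives
\begin{equation}\label{dia}
\|f(D^2+1)^{-1}\|_2\le C\|f\|_{L^2},\qquad\|f(D-i)^{-1}\|_4\le C\|f\|_{L^4}.
\end{equation}
On each unit ball there is a gauge with $|A|\le\|B\|_\infty$. By elliptic regularity, the solutions
of $D\psi=\lambda\psi$ are thus locally H\"older continuous, and for bounded $\lambda$
\begin{equation}\label{point}
|\psi(y)|^2\le C\int_{|x-y|<1}|\psi(x)|^2\dd x.
\end{equation}
Finally, for $\varphi,\psi\in H^1_{\rm loc}$ one has the continuity equation
\begin{equation}\label{cont}
\operatorname{div}(\varphi^*\sigma\psi)=i\big[\varphi^*D\psi-(D\varphi)^*\psi\big].
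\end{equation}

\begin{Lemma}\label{examples}
Condition \eqref{chiral} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\inf(B_3-|B-\theta e_3|)>0$ for some $\theta>0$. This includes the case
$\sup|(B_1,B_2)|<\inf B_3$.
\item[(b)] $B=gB'$ with $B'$ bounded and uniformly continuous, $\inf B_3'>0$, and $g$ large enough.
\item[(c)] $A=A'+A''$, where $A'$ generates an admissible field in the sense of \cite{Rai10,Tie11}
and $\|A''\|_\infty^2<\zeta/4$, with $\zeta$ the spectral gap of \cite[Prop.~2.1]{Tie11}.
\end{enumerate}
\end{Lemma}

\begin{proof}
One has $D^2+\theta\sigma_3\ge\Pi^2-|B-\theta e_3|$, and $\Pi^2\ge n\cdot B$ for each constant unit
vector $n$. The choice $n=e_3$ gives (a); in the special case take $\theta=\inf B_3$.

For (b), let $\theta'=\inf B_3'$. Then $|B'|^2-|B'-\theta'e_3|^2\ge\theta'^2$, so
$|B'|-|B'-\theta'e_3|\ge2c'$ for some $c'>0$. The IMS formula, at a small scale independent of
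$g$, gives $\Pi^2\ge g(|B'|-c')-C$. Hence $D^2+g\theta'\sigma_3\ge gc'-C$.

In case (c), the operator $D'$ associated to $A'$ satisfies $D'^2\ge\zeta(1-\sigma_3)/2$ by
\cite[Sec.~2]{Tie11}, and $D^2\ge\frac12D'^2-\|A''\|_\infty^2$.
\end{proof}

Put $\eta:=\sqrt c/4$. Let $(D-z)\psi=f$ with $|z|\le\eta$, and let $\chi>0$ be a bounded function
with $|\nabla\chi|\le\eta\chi$ and $\chi\psi,\chi f\in L^2$. Then
$\|D\chi\psi\|^2\le2\|\chi f\|^2+8\eta^2\|\chi\psi\|^2$, so \eqref{chiral} yields
\begin{equation}\label{coerc}
\tfrac c2\|\chi\psi\|^2\le2\|\chi f\|^2+\theta\int\chi^2\,\psi^*\sigma_3\psi\,\dd x.
\end{equation}
We combine this with the flux
$\jj_t(\varphi,\psi):=\int_{x_3=t}\varphi^*\sigma_3\psi\,\dd x_\perp$. If
$\varphi,\psi,D\varphi,D\psi$ are square integrable on each slab, then $\jj_t$ is locally absolutely
continuous in $t$, and its derivative is the integral over $x_3=t$ of the r.h.s.\ of \eqref{cont}.
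We set $r(z):=(D-z)^{-1}$ and $\varrho:=\langle x\rangle^{-\nu/2}$.

\begin{Lemma}\label{LAP}
For $|z|\le\eta$ and $\pm\im z>0$ one has
\begin{equation}\label{blocks}
\|1_nr(z)1_l\|\le C\e^{-\eta\max\{0,\pm(l-n)\}},\qquad
\|\partial_z^q1_nr(z)1_l\|\le C(1+|n-l|)^q,\quad q=1,2.
\end{equation}
The function $\varrho r(z)\varrho$ extends to each of the two closed half-discs as a $C^1$ function
with values in the compact operators. If $\nu>5$, its derivative is Lipschitz.
\end{Lemma}

\begin{proof}
By adjunction we may suppose $\im z>0$. Let $f=1_lf$ and $\psi=r(z)f$. The function
$\jj_t(\psi,\psi)$ vanishes at $-\infty$, and its derivative is at most
$2\int_{x_3=t}|\psi||f|\,\dd x_\perp$. So it is non-positive for $t\le l$, and at most
$2\|1_l\psi\|\|f\|$ for all $t$. Thus \eqref{coerc} with $\chi=\e^{-\eta|x_3-n|}$ gives
$$
\|1_n\psi\|^2\le C\e^{-2\eta\max\{0,l-n\}}\big(\|f\|^2+\|1_l\psi\|\|f\|\big).
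$$
The case $n=l$ shows that $\|1_l\psi\|\le C\|f\|$, and the first bound follows. For the second one,
insert $\sum_j1_j$ between the factors of $\partial_z^qr=q!\,r^{q+1}$. The resulting terms decay
exponentially with the distance of each intermediate index to the interval between $n$ and $l$.
The last claims hold because $\varrho r(z)\varrho$ is compact for non-real $z$, and
$\sum_{n,l}\langle n\rangle^{-\nu}\langle l\rangle^{-\nu}(1+|n-l|)^{2q}<\infty$ for $\nu>2q+1$.
\end{proof}

Let $\mathcal X$ and $\mathcal X^*$ be the spaces with norms $\sum_n\|1_nf\|$ and $\sup_n\|1_nf\|$.
For $\lambda\in(-\eta,\eta)$ the blocks $1_nr(\lambda\pm i0)1_l$ define bounded operators
$r_\pm(\lambda):\mathcal X\to\mathcal X^*$. By \eqref{blocks}, $r_\pm(\lambda)f$ also makes sense, slab
by slab, for each $f\in\mathcal X^*$ vanishing near $x_3=\mp\infty$. Moreover
\begin{equation}\label{left}
r_\pm(0)D\psi=\psi\qquad\hbox{if $\psi,D\psi\in\mathcal X^*$ and $\psi$ vanishes near $x_3=\mp\infty$}.
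\end{equation}
Indeed, if $\psi$ has bounded support in $x_3$, let $z\to0$ in $r(z)(D-z)\psi=\psi$. In general,
cut $\psi$ off near $x_3=\pm N$; by \eqref{blocks} the error on a given slab is $O(\e^{-\eta N})$.

The next proposition introduces our substitute for the lowest Landau level.

\begin{Proposition}\label{space}
Let $|\lambda|<\eta$ and $\K_\lambda:=\{\psi\in\mathcal X^*\mid D\psi=\lambda\psi\}$. On $\K_\lambda$ the
form $\jj_t$ does not depend on $t$. It makes $\K_\lambda$ a separable Hilbert space, with norm
equivalent to that of $\mathcal X^*$ uniformly in $\lambda$. If
$\Gamma_\lambda:\K_\lambda\to\mathcal X^*$ is the inclusion and
$\Gamma_\lambda^*:\mathcal X\to\K_\lambda$ its adjoint, then
\begin{equation}\label{jump}
r_+(\lambda)-r_-(\lambda)=i\,\Gamma_\lambda\Gamma_\lambda^*.
\end{equation}
\end{Proposition}

\begin{proof}
The independence of $t$ comes from \eqref{cont}. By \eqref{coerc} we have
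$\|\psi\|_{\mathcal X^*}^2\le C\jj(\psi,\psi)\le C\|1_0\psi\|^2$, which gives the second claim. For
$f\in\mathcal X$, the functions $\psi_\pm=r_\pm(\lambda)f$ solve $(D-\lambda)\psi_\pm=f$, and
$\|1_n\psi_\pm\|\to0$ as $n\to\mp\infty$. So for $\varphi\in\K_\lambda$ Equation \eqref{cont} gives
$\jj_t(\varphi,\psi_+)=i\int_{x_3<t}\varphi^*f$ and $\jj_t(\varphi,\psi_-)=-i\int_{x_3>t}\varphi^*f$.
Subtracting, we get \eqref{jump}.
\end{proof}

For a $2\times2$ matrix function $U$ we define the operator
$$
W_\lambda(U):=\Gamma_\lambda^*U\Gamma_\lambda\quad\hbox{in }\K_\lambda,\qquad\hbox{that is,}\qquad
\jj\big(\varphi,W_\lambda(U)\psi\big)=\int\varphi^*U\psi\,\dd x.
$$
The index $\lambda$ is omitted when $\lambda=0$. For the fields of \cite{Tie11}, $\K$ is the lowest
Landau level and $W(U)$ is the Berezin-Toeplitz operator with symbol $\int U_{11}\dd x_3$. By
\eqref{point}, the evaluation maps $\Gamma_\lambda(x):\psi\mapsto\psi(x)$ are uniformly bounded. Hence
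\begin{equation}\label{Wnorm}
\|W_\lambda(U)\|\le C\sum_n\|1_nU\|_{L^\infty},\qquad\|W_\lambda(U)\|_1\le C\|U\|_{L^1}.
\end{equation}
Conservation of the current means that
\begin{equation}\label{conserv}
W\big(\rho(x_3)\sigma_3\big)=\textstyle\int\rho,\qquad W(\sigma\cdot\nabla F)=0
\end{equation}
for $\rho$ bounded and $F$ Lipschitz, both compactly supported.

\begin{Lemma}\label{Schatten}
The following bounds are uniform in $|\lambda|\le\eta/2$.
\begin{enumerate}
\item[(a)] If $|U|\le1$, $U$ is supported in a ball of radius $R\ge1$, and $2/p$ is a positive
integer, then $\|W_\lambda(U)\|_p^p\le C_pR^{2+p}$.
\item[(b)] If $|U|\le\langle x\rangle^{-\nu}$, then $n_*(r;W_\lambda(U))\le Cr^{-\gamma}$ for all $r>0$.
\item[(c)] If in addition $U=0$ for $\delta R<|x|<R/\delta$, where $1/R\le\delta\le1$, then
$n_*(\eps R^{1-\nu};W_\lambda(U))\le C_\eps\delta^\kappa R^2$ for each $\eps>0$, with
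$\kappa=\kappa(\nu)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\chi$ be the characteristic function of the doubled ball, and
$K:=\chi\big(R(D-\lambda)-i\big)^{-1}$. Then
$$
\|K\|_4^4\le\int\big(1+R^2(t-\lambda)^2\big)^{-2}\Tr\big(\chi E^D(\dd t)\chi\big).
$$
By Stone's formula and \eqref{jump}, this measure has on $(-\eta,\eta)$ the density
$\frac1{2\pi}\Tr W_t(\chi)\le CR^3$. The region $|t|\ge\eta$ contributes $O(R^{-1})$ by \eqref{dia}.
So $\|K\|_4\le CR^{1/2}$.

Let $N=2/p$. Choose cutoffs $\chi_0,\dots,\chi_N$ supported in the doubled ball, with gradients
$O(1/R)$, such that $\chi_0=1$ on the ball and $\chi_{j+1}=1$ on the support of $\chi_j$. Then
$$
\chi_j\Gamma_\lambda=-iK(R\,\sigma\cdot\nabla\chi_j+\chi_j)\,\chi_{j+1}\Gamma_\lambda,\qquad
\|\chi_N\Gamma_\lambda\|\le CR^{1/2}.
$$
H\"older's inequality gives $\|\chi_0\Gamma_\lambda\|_{4/N}\le CR^{(N+1)/2}$, and so
$\|W_\lambda(U)\|_p\le CR^{N+1}$.

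(c) Fix $p<\gamma$ as in (a). A dyadic decomposition shows that the part of $U$ in
$|x|\le\delta R$ gives an operator with $\|\cdot\|_p^p\le C(\delta R)^{2-p(\nu-1)}$. By
\eqref{Wnorm}, the part in $|x|\ge R/\delta$ gives an operator of trace norm at most
$C(R/\delta)^{3-\nu}$. Now use $n_*(r;T)\le r^{-q}\|T\|_q^q$ with $q=p$ and $q=1$.

(b) For $r\le1$ this is (c) with $\eps=\delta=1$. For $r>1$ use \eqref{Wnorm}.
\end{proof}

The last result of this section is proved in the appendix.

\begin{Proposition}\label{sumrule}
For $j=1,2,3$ one has
$$
\lim_{R\to\infty}R^{-3}\int\e^{-5\langle x/R\rangle}
\Big(\tr\big[\sigma_j\Gamma(x)\Gamma(x)^*\big]-\frac{B_j(x)}{2\pi}\Big)\dd x=0.
$$
\end{Proposition}

%---------------------------------------------------------------------------
\section{Perturbed operator}
%---------------------------------------------------------------------------

From now on $V$ is as follows.

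\begin{Assumption}\label{assV}
$V$ is a measurable function with values in the hermitian $4\times4$ matrices, and
$\|V(x)\|\le C\langle x\rangle^{-\nu}$ for some $\nu>3$.
\end{Assumption}

We write $V=GJG$ with $G:=|V|^{1/2}$ and $J:=\sgn V$, where $\sgn0:=1$. Since $H_0^2\ge m^2$ and $V$
is relatively compact, the spectrum of $H$ in $(-m,m)$ is discrete. Fix
$z_0\in(-m,m)\setminus\sigma(H)$, and set $Z:=(H-z_0)^{-1}$ and $Z_0:=(H_0-z_0)^{-1}$. We also use the
approximations
$$
\phi_n:=(1+H_0^2/n^2)^{-1},\qquad V_n:=\phi_nV\phi_n,\qquad Z_n:=(H_0+V_n-z_0)^{-1},\qquad n\ge1.
$$
Note that $G\phi_n\in S_2$ by \eqref{dia}. The next proof distributes the decay of $V$ among the
resolvents, as is done in \cite{Yaf05} for bounded perturbations of the free operator.

\begin{Proposition}\label{traceclass}
One has $Z^3-Z_0^3\in S_1$. The operator $Z_n$ exists for large $n$, and $\|Z_n^3-Z^3\|_1\to0$.
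\end{Proposition}

\begin{proof}
Let $h:=\langle x/R\rangle^{-\nu/4}$, and write $T^{(a)}:=h^aTh^{-a}$ for $|a|\le4$. The difference
$H^{(a)}-H=H_0^{(a)}-H_0$ is a multiplication operator of norm $O(1/R)$. Fix $R$ large. Then
$Z_0^{(a)}$ and $Z^{(a)}=Z_0^{(a)}(1+VZ_0^{(a)})^{-1}$ are products of $Z_0$ by bounded operators. So
$hZ_0^{(a)}$ and $hZ^{(a)}$ belong to $S_4$ by \eqref{dia}. It follows that
$h^aZ^a=hZ^{(a-1)}\cdots hZ^{(0)}\in S_{4/a}$ for $a=1,2,3$, and likewise for $Z_0$. Thus
$$
Z^3-Z_0^3=-\sum_{a=1}^3(h^aZ^a)^*\,(h^{-a}Vh^{a-4})\,(h^{4-a}Z_0^{4-a})\in S_1.
$$
Next, $\phi_n^{(a)}=\phi_n+O(1/n)$ tends strongly to $1$, and so does its adjoint. As $VZ_0^{(a)}$ is
compact, $(V_nZ_0)^{(a)}=\phi_n^{(a)}VZ_0^{(a)}\phi_n^{(a)}$ tends to $VZ_0^{(a)}$ in norm. Hence $Z_n$
exists for large $n$, and $hZ_n^{(a)}\to hZ^{(a)}$ in $S_4$. Finally,
$h^{-a}V_nh^{a-4}=\phi_n^{(-a)}(h^{-4}V)\phi_n^{(4-a)}$ tends strongly to $h^{-4}V$. So the displayed
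formula, written for $Z_n$ and $V_n$, converges in $S_1$.
\end{proof}

%---------------------------------------------------------------------------
\section{Spectral shift function}
%---------------------------------------------------------------------------

By Proposition \ref{traceclass} and \cite[Sec.~8.11]{Yaf92}, the function
$\xi(\lambda):=-\xi\big((\lambda-z_0)^{-3};Z^3,Z_0^3\big)$ satisfies
$$
\Tr\big[f(H)-f(H_0)\big]=\int f'(\lambda)\,\xi(\lambda)\,\dd\lambda,\qquad f\in C_c^\infty(\R).
$$
This formula determines $\xi$ up to an additive constant, which plays no role in our results. In
$(-m,m)$ the function $-\xi$ is an eigenvalue counting function for $H$.

For a compact selfadjoint operator $K$ we put
$\iota(K):=\ind\big(E^{J+K}((-\infty,0)),E^J((-\infty,0))\big)$, the index of a pair of projections
\cite{ASS94}. It is locally constant near each $K$ for which $J+K$ is invertible. For $a\ne0$ and a
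compact selfadjoint operator $Y$ we put
$$
\Phi(a;Y):=-\sgn(a)\,n_-(1;aY),
$$
which is non-decreasing in $Y$. The next lemma is a version of the Birman-Schwinger principle
(compare \cite{Pus09}).

\begin{Lemma}\label{index}
Let $L$ and $K=K^*$ be compact, $a\ne0$ and $\eps\in(0,1/3)$. Then
$$
\Phi\big(a;L^*(J-3\eps)L\big)-n_*(\eps;K)\le\iota(aLL^*+K)
\le\Phi\big(a;L^*(J+3\eps)L\big)+n_*(\eps;K).
$$
\end{Lemma}

\begin{proof}
Take $\delta\in(0,\eps)$ so small that $J+aLL^*+K$ has no spectrum in $[-\delta,0)$, and that
$J_\pm:=J+\delta\pm\eps$ satisfy $\|J_\pm^{-1}-J\|\le2\eps$. Let $P_n\nearrow1$ be finite rank
projections commuting with $J$, and let $N(T)$ be the number of negative eigenvalues of $P_nTP_n$.
For large $n$, stability of the index gives $\iota(aLL^*+K)=N(J+\delta+aLL^*+K)-N(J)$. By the
min-max principle this lies between $d_+-n_*(\eps;K)$ and $d_-+n_*(\eps;K)$, where
$d_\pm:=N(J_\pm+aLL^*)-N(J_\pm)$.

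Compute the inertia of
$\left(\begin{smallmatrix}J_\pm&P_nL\\L^*P_n&-1/a\end{smallmatrix}\right)$ on
$\Ran P_n\oplus\Ran L^*P_n$ with each of its two Schur complements. One finds that $-\sgn(a)d_\pm$
is the number of eigenvalues of $aL^*P_nJ_\pm^{-1}L$ in $(-\infty,-1)$ if $a<0$, and in
$(-\infty,-1]$ if $a>0$. For large $n$ this number lies between the numbers of eigenvalues of
$aL^*J_\pm^{-1}L$ in these two intervals. The claim follows, since the form of $L^*J_\pm^{-1}L$ lies
strictly between those of $L^*(J-3\eps)L$ and $L^*(J+3\eps)L$ on vectors not in $\ker L$.
\end{proof}

Let $T(z):=G(H_0-z)^{-1}G$ and $I:=\{\lambda\in\R\mid0<|\lambda^2-m^2|<\eta^2/4\}$. In Section
\ref{secT} we show, independently of the next proposition, that $T$ extends norm continuously from
the upper half-plane to $I$, with $\im T(\lambda+i0)\in S_1$.

\begin{Proposition}\label{repr}
Up to an additive constant, one has for almost every $\lambda\in I$
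\begin{equation}\label{GM}
\xi(\lambda)=\frac1\pi\int_\R\iota\big(\re T(\lambda+i0)+t\im T(\lambda+i0)\big)\frac{\dd t}{1+t^2}\,.
\end{equation}
\end{Proposition}

\begin{proof}
For perturbations $\widetilde G^*J\widetilde G$ with $\widetilde G\in S_2$, this is the formula of
Gesztesy and Makarov \cite[Thm.~5.4]{GM00}, in the form given by Pushnitski \cite{Pus01}. It thus
holds for the spectral shift function $\xi_n$ of $(H_0+V_n,H_0)$, with $T$ replaced by
$T_n(z):=G\phi_n^2(H_0-z)^{-1}G$. By the functional calculus,
$T_n(\lambda+i0)-(1+\lambda^2/n^2)^{-2}T(\lambda+i0)$ is selfadjoint and has norm $O(1/n)$.

For almost every $\lambda\in I$ the operator $J+T(\lambda+i0)$ is invertible, by the analytic
Fredholm alternative up to the boundary \cite[Sec.~1.8]{Yaf92}. For such $\lambda$, the analytic
family $J+\re T+t\im T$ is invertible at $t=i$, hence for almost every real $t$. So the integrand
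for $T_n$ converges almost everywhere to the integrand for $T$. By Lemma \ref{index} with $L=0$, it
is dominated by $C+n_*(1/8;t\im T)$, which is integrable since $\im T\in S_1$. Therefore $\xi_n$
converges almost everywhere on $I$ to the r.h.s.\ of \eqref{GM}.

On the other hand, the spectral shift function of a trace class pair depends continuously, in
$L^1$, on the perturbation. So Proposition \ref{traceclass} shows that $\xi_n-c_n\to\xi$ in
$L^1_{\rm loc}$ for some constants $c_n$. The two limits imply the claim.
\end{proof}

On $I$ we identify $\xi$ with the r.h.s.\ of \eqref{GM}.

%---------------------------------------------------------------------------
\section{Decomposition of the weighted resolvent}\label{secT}
%---------------------------------------------------------------------------

Write $\C^4=\C^2\otimes\C^2$ and $H_0=m\beta\otimes1+\beta'\otimes D$, with
$\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
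$\beta'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $k^2=z^2-m^2$ with $\im k>0$.
Since $(H_0-z)^{-1}=(H_0+z)(D^2-k^2)^{-1}$, we have
\begin{equation}\label{resolvent}
(H_0-z)^{-1}=\frac{z+m\beta}{2k}\otimes\big[r(k)-r(-k)\big]
+\frac{\beta'}2\otimes\big[r(k)+r(-k)\big].
\end{equation}
As $G\varrho^{-1}$ is bounded, Lemma \ref{LAP} gives the continuous extension of $T$ to $I$. For
$z=\lambda+i0$ one has $k=ims$ if $|\lambda|<m$, and $k=\pm ms$ if $\pm\lambda>m$. In the first case
$\im T=0$. In the second case \eqref{jump} gives
\begin{equation}\label{imT}
\im T(\lambda+i0)=\frac14\sum_{\varsigma=\pm1}
G\Big[\Big(\frac{\lambda+m\beta}k+\varsigma\beta'\Big)\otimes
\Gamma_{\varsigma k}\Gamma_{\varsigma k}^*\Big]G,
\end{equation}
which is trace class by \eqref{Wnorm}.

Define $L_\pm:\K\to L^2(\R^3;\C^4)$ by $L_+\psi:=G(\psi,0)$ and $L_-\psi:=G(0,\psi)$. These operators
are Hilbert-Schmidt, and
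\begin{equation}\label{LJL}
L_\pm^*(J+\delta)L_\pm=W\big((V+\delta|V|)^\pm\big)=:W^\pm_\delta,\qquad\delta\in\R.
\end{equation}
For $\lambda$ near $\pm m$ we define $K(\lambda)$ by
\begin{equation}\label{decomp}
T(\lambda+i0)=K(\lambda)+\begin{cases}\pm s^{-1}L_\pm L_\pm^*&\hbox{if }|\lambda|<m,\\
is^{-1}L_\pm L_\pm^*&\hbox{if }|\lambda|>m.\end{cases}
\end{equation}

\begin{Proposition}\label{remainder}
Let $\eps>0$. As $\lambda\to\pm m$, the integral
$$
\int_\R n_*\big(\eps;\re K(\lambda)+t\im K(\lambda)\big)\frac{\dd t}{1+t^2}
$$
is $o(s^{-\gamma})$. It is $O(1)$ if $|\lambda|<m$, and also if $\nu>5$.
\end{Proposition}

\begin{proof}
We have $\lambda+m\beta=\pm m(1\pm\beta)+O(k^2)$. By Lemma \ref{LAP} and \eqref{jump}, the operator
$k^{-1}\varrho\big[r(k)-r(-k)-i\Gamma\Gamma^*\big]\varrho$ has a compact norm limit as $k\to0$. So
\eqref{resolvent} shows that $K(\lambda)$ converges in norm to a compact operator. Hence
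$n_*(r;\re K)$ and $n_*(r;\im K)$ stay bounded for each fixed $r>0$. This settles the case
$|\lambda|<m$, where $\im K=0$.

Let $|\lambda|>m$. By \eqref{imT} and Lemma \ref{Schatten}(b),
$s^\gamma n_*(\eps/2;t\im K)\le C_\eps|t|^\gamma$. The l.h.s.\ tends to $0$ for each $t$, and
$\gamma<1$. So dominated convergence gives the bound $o(s^{-\gamma})$.

Suppose finally that $\nu>5$, and let $F(k):=\varrho\Gamma_k\Gamma_k^*\varrho$. Its singular values
satisfy $s_j(F(k))\le Cj^{-1/\gamma}$, and $F'$ is Lipschitz. Comparing $F'$ with a difference
quotient of step $h$ gives $s_{2j}(F'(k))\le C(j^{-1/\gamma}/h+h)$ for small $k$ and $h$. Thus
$s_{2j}(F'(k))\le Cj^{-1/(2\gamma)}$, which is summable. So $\|F(k)-F(0)\|_1\le C|k|$, and \eqref{imT}
gives $\|\im K\|_1=O(1)$. The claim follows, because
$\int n_*(\eps/2;t\im K)(1+t^2)^{-1}\dd t\le4\eps^{-1}\|\im K\|_1$.
\end{proof}

%---------------------------------------------------------------------------
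\section{Ergodic magnetic fields}\label{secErg}
%---------------------------------------------------------------------------

In this section we compute the eigenvalue asymptotics of $W(U)$ under the following hypothesis.

\begin{Assumption}\label{assErg}
The group $\R^3$ has a measurable, measure preserving and ergodic action $\vartheta$ on a
probability space $\Omega$, and $B_\omega(x)=\mathbf B(\vartheta_x\omega)$ with $\mathbf B$ bounded and
measurable. Each $B_\omega$ is continuous, is divergence free, and satisfies \eqref{chiral} with the
same constants. The mean $\overline B:=\E\,\mathbf B$ is not zero.
\end{Assumption}

An example is $b_0e_3+\widetilde B_\omega$, with $\widetilde B_\omega$ any continuous divergence free
ergodic field such that $\sup|\widetilde B_\omega|<b_0/2$. Periodic fields are included without any
rationality condition on the flux.

We use the gauge $A_\omega(x)=-x\times\int_0^1tB_\omega(tx)\dd t$. The resolvent of $D_\omega$, and so
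the continuous kernel $\Gamma(x)\Gamma(y)^*$, is then measurable in $\omega$. Translation by $x$,
followed by a change of gauge, maps $\K_\omega$ unitarily onto $\K_{\vartheta_x\omega}$. A family of
operators $a=(a_\omega)$ in $\K_\omega$ is called \emph{covariant} if it is intertwined by all these
maps, and \emph{horizontally covariant} if this holds for $x_3=0$. We usually drop the index
$\omega$. We shall use Wiener's ergodic theorem in the following form: if $F$ is bounded and
measurable, then almost surely
\begin{equation}\label{Wiener}
R^{-3}\int f(x/R)F(\vartheta_x\omega)\,\dd x\to\E F\int f\qquad\hbox{for all }f\in C_c(\R^3).
\end{equation}

\subsection{Asymptotic velocities}

Let $\mathcal A$ be the set of uniformly bounded, horizontally covariant families $a$ whose kernel
$\Gamma(x)a\Gamma(y)^*$ is measurable. It is a $*$-algebra, since by \eqref{conserv} kernels are
composed by inserting $1=\int1_0\,\Gamma(z)^*\sigma_3\Gamma(z)\dd z$. For $a\in\mathcal A$ put
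$$
\tau(a):=\E\tr\big[\sigma_3\Gamma(x)a\Gamma(x)^*\big],\qquad|a|_x:=\|\Gamma(x)a\|_2.
$$

\begin{Lemma}\label{tau}
The number $\tau(a)$ does not depend on $x$, and $\E|a|_y^2\le C\tau(aa^*)$ for all $y\in\R^3$.
\end{Lemma}

\begin{proof}
Let $(\psi_n)$ be an orthonormal basis of $\K$. The vector field
$\tr[\sigma\Gamma(x)a\Gamma(x)^*]=\sum_n\psi_n^*\sigma\,(a\psi_n)$ is bounded and continuous, and is
divergence free by \eqref{cont}. Its expectation depends only on $x_3$, so the third component of
the expectation is constant. Next, \eqref{point} and \eqref{coerc} give
$|\psi(y)|^2\le C\int\e^{-2\eta|x-y|}\psi^*\sigma_3\psi\,\dd x$ for $\psi\in\K$. Apply this to
$a\psi_n$, sum over $n$, and take expectations.
\end{proof}

For $j=0,1,2,3$, an integer $N\ge1$ and $t\in\R$, we define the selfadjoint elements of $\mathcal A$
$$
\vv_j^N(t):=W\big(N^{-1}1_{[t,t+N]}(x_3)\,\sigma_j\big).
$$
They describe the time spent ($j=0$) and the displacement ($j\ge1$) per unit height. By
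\eqref{Wnorm},
\begin{equation}\label{shift}
\|\vv_j^N(t)\|\le C,\qquad\|\vv_j^N(t)-\vv_j^N(t')\|\le C(1+|t-t'|)/N.
\end{equation}

\begin{Lemma}\label{veloc}
There are covariant selfadjoint $\vv_j\in\mathcal A$ and a sequence $N\to\infty$ along which
$\E|\vv_j^N(0)-\vv_j|_0^2\to0$. Almost surely $\vv_3=1$, and $\vv_0\ge\sum_{j\ge1}n_j\vv_j$ for all
unit vectors $n$.
\end{Lemma}

\begin{proof}
By Lemma \ref{tau}, $\tau(ba^*)$ is a positive semidefinite scalar product on $\mathcal A$. Since
$\tau$ may be evaluated at any point, $\tau\big(\vv_j^1(n)\vv_j^1(l)\big)$ depends only on $n-l$. By
von Neumann's ergodic theorem, the means $\vv_j^N(0)=N^{-1}\sum_{0\le n<N}\vv_j^1(n)$ form a Cauchy
sequence. Choose a subsequence with summable increments for all $j$.

By Lemma \ref{tau}, almost surely $\vv_j^N(0)\Gamma(y)^*$ converges along this subsequence for all
$y\in\mathbb Q^3$. The ranges of these $\Gamma(y)^*$ span a dense subspace of $\K$, so $\vv_j^N(0)$
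has a strong limit $\vv_j$. By \eqref{shift}, the set of $\omega$ where these limits exist is
invariant, and the limits are covariant. The first claim now follows by dominated convergence.
The last ones are inherited from $\vv_j^N(0)$, by \eqref{conserv} and $\sigma\cdot n\le1$.
\end{proof}

\subsection{A limit theorem}

Let $R\ge1$. For $f\in C_c(\R^3)$ and $g\in C_c(\R^2)$, put $g_R(x):=g(x_\perp/R)$ and
$$
Y_j(f):=R^{-1}W\big(f(\cdot/R)\,\sigma_j\big),\qquad
Q_t(g):=W\big(g_R\,1_{[t,t+1]}(x_3)\,\sigma_3\big),\qquad Q(g):=Q_0(g).
$$
We first show that $Q_t(g)$ acts almost as the multiplication by $g_R$ near the height $t$.

\begin{Lemma}\label{local}
For $g\in C_c^1(\R^2)$ one has
$$
\big\|W(U)Q_t(g)-W(Ug_R)\big\|\le CR^{-1}\|\nabla g\|_\infty\sum_n(1+|n-t|)\|1_nU\|_{L^\infty}.
$$
\end{Lemma}

\begin{proof}
Let $\psi\in\K$ and $f:=-i(\sigma\cdot\nabla g_R)\psi$. Let $h(x_3)$ be the primitive of $1_{[t,t+1]}$
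vanishing at $-\infty$. Apply \eqref{left} with $r_+(0)$ to $hg_R\psi$ and with $r_-(0)$ to
$(1-h)g_R\psi$. Adding the results and using \eqref{jump}, we get
$$
g_R\psi=Q_t(g)\psi+r_+(0)(hf)+r_-(0)\big((1-h)f\big).
$$
By \eqref{blocks}, the last two terms have norm at most $C(1+|n-t|)\|f\|_{\mathcal X^*}$ on the
$n$-th slab. It remains to apply $\Gamma^*U$.
\end{proof}

For fixed $\omega$, let $\mathcal B$ be the $C^*$-algebra of bounded families $(a_R)_{R\ge1}$ of
operators in $\K$. It contains $Y_j(f)$, $Q(g)$ and the constant families $\vv_j$. We use the two
ideals
$$
\mathcal N:=\{a\in\mathcal B\mid n_*(\eps;a_R)=o(R^2)\hbox{ for all }\eps>0\},\qquad
\mathcal I:=\{a\in\mathcal B\mid\|a_R\|_{1/2}^{1/2}=O(R^2)\}.
$$
The ideal $\mathcal N$ is closed, and we write $a\approx b$ if $a-b\in\mathcal N$. By Lemma
\ref{Schatten}(a), $Y_j(f)$ belongs to $\mathcal I$. So does $Q(g)$, whose symbol is supported in
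$O(R^2)$ unit cubes. Splitting the singular values at $\eps$ shows that
\begin{equation}\label{negl}
a,b\in\mathcal I\ \hbox{ and }\ a\approx b\quad\Longrightarrow\quad\|a_R-b_R\|_1=o(R^2).
\end{equation}
By Lemma \ref{local}, $Q(g)Q(g')\approx Q(gg')$. So $Q$ induces a $*$-homomorphism
$C_0(\R^2)\to\mathcal B/\mathcal N$.

Fix smooth functions $\rho_\delta\ge0$ with support in $(-\delta,\delta)$ and integral $1$. Let $h$ be
the compactly supported primitive of $1_{[0,1]}-R^{-1}\rho_\delta(\cdot/R)$. For $g\in C_c^1$,
\eqref{conserv} gives $Q(g)-Y_3(g\otimes\rho_\delta)=-W(h\,\sigma\cdot\nabla g_R)$. Hence by
\eqref{Wnorm}, for $R\ge1/\delta$,
\begin{equation}\label{QY}
\|Q(g)-Y_3(g\otimes\rho_\delta)\|\le C_g\delta,\qquad
\|Q(g)-Y_3(g\otimes\rho_\delta)\|_1\le C_g\delta R^2.
\end{equation}
If $a$ is a polynomial in the $\vv_j$, then $\tr[\sigma_3\Gamma(x)a\Gamma(x)^*]$ is a stationary
field. So \eqref{Wiener} and \eqref{QY} give, almost surely for all such $a$ and all $f,g$,
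\begin{equation}\label{traces}
R^{-2}\Tr\big(aY_3(f)\big)\to\tau(a)\int f,\qquad R^{-2}\Tr\big(aQ(g)\big)\to\tau(a)\int g.
\end{equation}

The next proposition is the homogenisation step.

\begin{Proposition}\label{key}
Almost surely, $Y_j(f)\approx\vv_jY_3(f)\approx Y_3(f)\vv_j$ for all $j$ and all $f\in C_c(\R^3)$.
\end{Proposition}

\begin{proof}
By linearity, \eqref{Wnorm} and adjunction, it suffices to prove the first relation for
$f=g\otimes\rho$ with real $g,\rho\in C_c^1$. Fix $N$. The function $\rho(x_3/R)$ differs by $O(1/R)$
from $\int\rho(t/R)N^{-1}1_{[t,t+N]}(x_3)\dd t$. So \eqref{Wnorm} and Lemma \ref{local} give, in norm,
$$
Y_j(f)=R^{-1}\int\rho(t/R)\,\vv_j^N(t)Q_t(g)\,\dd t+O(1/R).
$$
Since $\vv_3^N(t)=1$, we get $Y_j(f)-\vv_jY_3(f)=M_R+O(1/R)$, where
$$
M_R:=R^{-1}\int\rho(t/R)\,b(t)Q_t(g)\,\dd t,\qquad b(t):=\vv_j^N(t)-\vv_j.
$$
The boundedness of $\Gamma^*$, followed by \eqref{shift}, implies that
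$$
\|b(t)Q_t(g)\|_2^2=\|Q_t(g)b(t)\|_2^2\le C\int_{t<x_3<t+1}g_R^2\,|b(t)|_x^2\,\dd x
\le C\int_{t<x_3<t+1}g_R^2\big(|b(x_3)|_x^2+N^{-2}\big)\dd x.
$$
By the Cauchy-Schwarz inequality in $t$,
$$
R^{-2}\|M_R\|_2^2\le C_fR^{-3}\int_{|x|\le C_fR}\big(|b(x_3)|_x^2+N^{-2}\big)\dd x.
$$
The field $x\mapsto|b(x_3)|_x^2$ is stationary under all translations. So \eqref{Wiener} yields,
outside a null set independent of $f$,
$$
\limsup_{R\to\infty}R^{-2}n_*\big(\eps;Y_j(f)-\vv_jY_3(f)\big)
\le C_f\,\eps^{-2}\big(\E|\vv_j^N(0)-\vv_j|_0^2+N^{-2}\big).
$$
The r.h.s.\ tends to $0$ along the sequence of Lemma \ref{veloc}.
\end{proof}

By \eqref{QY}, the $\vv_j$ also commute with $Q(g)$ modulo $\mathcal N$. Moreover, \eqref{conserv}
becomes a transport equation:
\begin{equation}\label{transport}
\sum_{j=1}^3\vv_jY_3(\partial_jF)\approx0,\qquad F\in C_c^1(\R^3).
\end{equation}

\begin{Corollary}\label{commute}
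Almost surely, the operators $\vv_0,\dots,\vv_3$ commute.
\end{Corollary}

\begin{proof}
Fix $l$ and put $c_j:=i[\vv_l,\vv_j]$. Take the commutator of \eqref{transport} with $\vv_l$, for
$F=g\otimes\rho_\delta$ with $g\in C_c^2$, and let $\delta\to0$. Since $\vv_3=1$, we get
$c_1Q(\partial_1g)+c_2Q(\partial_2g)\approx0$. Given $g'\in C_c^1$ and $j\in\{1,2\}$, choose $g$ equal
to the $j$-th coordinate near the support of $g'$, and multiply by $Q(g')$ on the right. This gives
$c_jQ(g')\approx0$. Hence $\tau(c_j^2)=0$ by \eqref{negl} and \eqref{traces}. By Lemma \ref{tau},
$c_j=0$ almost surely. So $\vv_1$ and $\vv_2$ commute with all the $\vv_l$, which is enough.
\end{proof}

The joint spectrum of $\vv=(\vv_0,\dots,\vv_3)$ lies in the fixed compact set
$$
\Sigma:=\{v\in\R^4\mid v_3=1,\ |(v_1,v_2,v_3)|\le v_0\le C\}.
$$
By Lemma \ref{tau} there is a finite positive measure $\widetilde\mu$ on $\Sigma$ with
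$\tau(p(\vv))=\int p\,\dd\widetilde\mu$. We define \emph{the velocity distribution $\mu$} as the image
of $v_0\,\dd\widetilde\mu$ under the map $v\mapsto w:=(v_1,v_2,v_3)/v_0$. It has compact support in
$\{|w|\le1,\ w_3>0\}$. Taking traces in Proposition \ref{key}, and using \eqref{negl}, \eqref{traces}
and \eqref{Wiener}, we obtain with the convention $w_0:=1$
\begin{equation}\label{moments}
\int w_j\,\dd\mu(w)=\tau(\vv_j)=\E\tr\big[\sigma_j\Gamma(0)\Gamma(0)^*\big],\qquad j=0,\dots,3.
\end{equation}
In particular, Proposition \ref{sumrule} gives
\begin{equation}\label{bary}
\int w\,\dd\mu(w)=\frac{\overline B}{2\pi}\,.
\end{equation}
Thus $\mu\ne0$ and $\overline B_3>0$, and by ergodicity $\K\ne\{0\}$ almost surely.

\begin{Theorem}\label{Szego}
Let Assumption \ref{assErg} hold. Almost surely, for each hermitian matrix function
$u\in C_c(\R^3)$ and each $\phi\in C(\R)$ vanishing near $0$,
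$$
\lim_{R\to\infty}R^{-2}\Tr\phi\big(R^{-1}W(u(\cdot/R))\big)
=\int|w|\int_{w^\perp}\phi\big(X_wu(y)\big)\,\dd y\,\dd\mu(w).
$$
\end{Theorem}

\begin{proof}
(i) The commutation relations above give a $*$-homomorphism
$\Lambda:C_0(\R^2\times\Sigma)\to\mathcal B/\mathcal N$ with $\Lambda(g\otimes p)=Q(g)p(\vv)$. We claim
that, in $\mathcal B/\mathcal N$,
\begin{equation}\label{symbol}
Y_3(f)=\Lambda(f^\sharp),\qquad\hbox{where}\quad f^\sharp(y,v):=\int_\R f(y+tv_\perp,t)\,\dd t,
\quad v_\perp:=(v_1,v_2).
\end{equation}
By density we may take $f\in C^1_c$. Let $\mathcal C$ be the $C^*$-subalgebra of
$\mathcal B/\mathcal N$ generated by all $\vv_j$ and all $Y_3(f)$. It contains the range of $\Lambda$
by \eqref{QY}, and the $\vv_j$ are central in it. It suffices to check \eqref{symbol} in each
irreducible representation $\varpi$ of $\mathcal C$. There $\varpi(\vv)$ is a point $v\in\Sigma$, and
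$\varpi\Lambda(f^\sharp)=\varpi Q(g)$ with $g:=f^\sharp(\cdot,v)$.

Put $f_\delta(y,t):=g(y-tv_\perp)\rho_\delta(t)$. The integral of $f-f_\delta$ over each line with
direction $(v_\perp,1)$ is zero. So $f-f_\delta=\sum_{j\ge1}v_j\partial_jF$ with $F\in C_c^1$, and
$\varpi Y_3(f)=\varpi Y_3(f_\delta)$ by \eqref{transport}. Moreover
$|f_\delta-g\otimes\rho_\delta|\le C\delta\rho_\delta$. Thus \eqref{Wnorm} and \eqref{QY} show that
$Y_3(f_\delta)\to Q(g)$ in $\mathcal B/\mathcal N$ as $\delta\to0$. This proves \eqref{symbol}.

(ii) Write $u=\sum_{j=0}^3u_j\sigma_j$ and $a_R:=\phi\big(\sum_jY_j(u_j)\big)$. Then $a\in\mathcal I$.
By Proposition \ref{key} and \eqref{symbol}, the class of $a$ is $\Lambda(h)$, where
$h:=\phi\big(\sum_jv_ju_j^\sharp\big)$ has compact support. Choose $g\in C_c^1(\R^2)$ with $gh=h$.
Given $\eps>0$, choose a finite sum $\sum_ig_i\otimes p_i$, with $g_i\in C_c^1$ and polynomials $p_i$,
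which is uniformly within $\eps$ of $h$. Then
$$
a\approx aQ(g)\approx\sum_ip_i(\vv)Q(g_ig)+e\,Q(g)
$$
for some $e\in\mathcal B$ with $\|e\|\le2\eps$. All terms belong to $\mathcal I$, and
$\|Q(g)\|_1\le CR^2$. So \eqref{negl} and \eqref{traces} give, as $R\to\infty$ and then $\eps\to0$,
$$
R^{-2}\Tr a_R\to\int_\Sigma\int_{\R^2}h(y,v)\,\dd y\,\dd\widetilde\mu(v).
$$
Finally, $\sum_jv_ju_j^\sharp(y,v)=X_wu(y,0)$, and the orthogonal projection from the plane $x_3=0$
onto $w^\perp$ divides areas by $v_0|w|$. This gives the stated formula.
\end{proof}

We say that a bounded hermitian matrix function $U$ has \emph{principal part} $u$ if $u$ is
continuous on $\R^3\setminus\{0\}$, is homogeneous of degree $-\nu$, and $U=u+o(|x|^{-\nu})$ at
infinity.

\begin{Corollary}\label{Weyl}
Almost surely, for each $\nu>3$ and each $U$ with principal part $u$,
$$
\lim_{r\searrow0}r^\gamma n_\pm\big(r;W(U)\big)=\mathsf C(\pm u).
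$$
\end{Corollary}

\begin{proof}
Write $r=R^{1-\nu}$, so that $r^{-\gamma}=R^2$. Let $\chi_\delta\in C_c(\R^3\setminus\{0\})$ take values
in $[0,1]$ and equal $1$ for $\delta<|x|<1/\delta$. By \eqref{Wnorm}, the operator
$r^{-1}W(U\chi_\delta(\cdot/R))$ differs by $o(1)$ in norm from $R^{-1}W((u\chi_\delta)(\cdot/R))$. The
rest of $U$ is covered by Lemma \ref{Schatten}(c). Let $\mathfrak m$ be the measure
$|w|\,\dd y\,\dd\mu(w)$. By Theorem \ref{Szego} and the Weyl inequalities, the limit points of
$r^\gamma n_\pm(r;W(U))$ lie between
$$
\mathfrak m\{\pm X(u\chi_\delta)>1+\eps\}-C_\eps\delta^\kappa\qquad\hbox{and}\qquad
\mathfrak m\{\pm X(u\chi_\delta)>1-\eps\}+C_\eps\delta^\kappa.
$$
As $\delta\to0$, $X_w(u\chi_\delta)(y)$ tends to $X_wu(y)$ for $y\ne0$, and is bounded by
$C|y|^{1-\nu}$. By homogeneity, $\mathfrak m\{\pm Xu>t\}=t^{-\gamma}\mathsf C(\pm u)$, which is continuous
in $t>0$. The claim follows on letting $\delta\to0$ and then $\eps\to0$.
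\end{proof}

%---------------------------------------------------------------------------
\section{Proof of the main results}
%---------------------------------------------------------------------------

Assumptions \ref{assB} and \ref{assV} hold throughout, and $s,\gamma$ are as in \eqref{sgamma}. We
shall pass from the operators $W^\pm_\delta$ of \eqref{LJL} to $W_0^\pm=W(V^\pm)$ by means of the
following consequence of the Weyl inequalities and Lemma \ref{Schatten}(b). For $n=n_+$ or $n=n_-$,
and for $\eps\in(0,1)$ and $r>0$,
\begin{equation}\label{remove}
n\big((1+\eps)r;W_0^\pm\big)-C\Big|\frac\delta{\eps r}\Big|^\gamma\le n(r;W_\delta^\pm)
\le n\big((1-\eps)r;W_0^\pm\big)+C\Big|\frac\delta{\eps r}\Big|^\gamma.
\end{equation}
The exceptional null sets below do not depend on $V$. Since translating $V$ does not change the
principal parts, the almost sure statements hold for every periodic field satisfying Assumption
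\ref{assErg}.

\subsection{The case $\boldsymbol{|\lambda|<m}$}

\begin{Theorem}\label{inside}
Let $\lambda\to\pm m$ with $|\lambda|<m$.
\begin{enumerate}
\item[(a)] For each $\eps\in(0,1)$,
$$
n_\mp\big((1+\eps)s;W(V^\pm)\big)+o(s^{-\gamma})\le\mp\xi(\lambda)
\le n_\mp\big((1-\eps)s;W(V^\pm)\big)+o(s^{-\gamma}).
$$
If $V$ is sign-definite, the remainders are $O(1)$.
\item[(b)] If Assumption \ref{assErg} holds and $V^\pm$ has principal part $u^\pm$, then almost surely
$s^\gamma\xi(\lambda)\to\mp\mathsf C(\mp u^\pm)$, with $\mathsf C$ given by \eqref{Xray}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Insert \eqref{decomp} in \eqref{GM}, and apply Lemma \ref{index} with $a=\pm1/s$ together with
Proposition \ref{remainder}. For each $\delta\in(0,1)$ we get
$$
\mp n_\mp(s;W_{-\delta}^\pm)+O(1)\le\xi(\lambda)\le\mp n_\mp(s;W_\delta^\pm)+O(1).
$$
Since $\delta$ is arbitrary, \eqref{remove} gives (a). If $V$ is sign-definite, then $W^\pm_\delta$
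equals $(1+\delta)W_0^\pm$ or $(1-\delta)W_0^\pm$, and \eqref{remove} is not needed. Point (b) follows
from (a) and Corollary \ref{Weyl}.
\end{proof}

We now compare fields with the same mean. Let $c_\nu:=\int_\R\langle t\rangle^{-\nu}\dd t$. The lower
bound in the next theorem is the coefficient found in \cite{Tie11} for fields of constant
direction.

\begin{Theorem}\label{rigid}
Let Assumption \ref{assErg} hold, and let $V$ be scalar with $V(x)=-|x|^{-\nu}(1+o(1))$ at infinity.
Let $N(\lambda)$ be the number of eigenvalues of $H$ in $(0,\lambda)$. Then, almost surely,
$$
\lim_{\lambda\nearrow m}s^\gamma N(\lambda)=\pi c_\nu^\gamma\int|w|^{1-\gamma}\dd\mu(w)
\ge\tfrac12\,c_\nu^\gamma\,|\overline B|.
$$
Equality holds if and only if, almost surely, $B_\omega(x)\times\overline B=0$ for all $x\in\R^3$.
\end{Theorem}

\begin{proof}
For $u=|x|^{-\nu}$ and $y\perp w$ one has $X_wu(y)=c_\nu|w|^{-1}|y|^{1-\nu}$. So the value of the limit
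is given by Theorem \ref{inside}(b). Let $n:=\overline B/|\overline B|$. For $0<|w|\le1$ we have
$|w|^{1-\gamma}\ge n\cdot w$, with equality only at $w=n$. The inequality thus follows from
\eqref{bary}, and it is an equality if and only if $\int(1-n\cdot w)\dd\mu=0$. By \eqref{moments},
stationarity and continuity, this is equivalent to
\begin{equation}\label{spin}
\hbox{almost surely,}\qquad(\sigma\cdot n)\psi=\psi\quad\hbox{for all }\psi\in\K.
\end{equation}
We use the identities
\begin{equation}\label{ident}
D(\sigma\cdot n)+(\sigma\cdot n)D=2\,n\cdot\Pi,\qquad[D,n\cdot\Pi]=i\,\sigma\cdot(n\times B).
\end{equation}
The second one holds as a form on $C_c^\infty\times H^1_{\rm loc}$, as one sees by mollifying $A$.

Suppose that \eqref{spin} holds, and let $0\ne\psi\in\K$. By \eqref{ident}, first $n\cdot\Pi\psi=0$ and
then $\sigma\cdot(n\times B)\psi=0$. So $n\times B=0$ wherever $\psi\ne0$. By unique continuation for
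Dirac operators with locally bounded coefficients \cite{Jer86}, $\psi$ vanishes on no non-empty open
set. Hence $n\times B=0$ everywhere.

Conversely, suppose that $n\times B=0$. Then $B$ is constant along $n$, the variable along $n$
separates, and $\|n\cdot\Pi\varphi\|\le\|D\varphi\|$ on the domain of $D$. Take $\psi\in\K$ and
$\varphi=\chi(x_3/R)\psi$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. Then $\|D\varphi\|^2=O(1/R)$,
so $n\cdot\Pi\psi=0$. By \eqref{ident}, $\psi':=(1-\sigma\cdot n)\psi$ belongs to $\K$. But
$\psi'^*\sigma_3\psi'=-n_3|\psi'|^2$ and $n_3>0$, while the flux is positive definite on $\K$. So
$\psi'=0$, which is \eqref{spin}.
\end{proof}

The proof shows that $\mu=\frac{|\overline B|}{2\pi}\delta_n$ for fields of constant direction. With
$n=e_3$, Formula \eqref{Xray} then reduces to the coefficients of \cite{Rai10,Tie11}.

\subsection{The case $\boldsymbol{|\lambda|>m}$}

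\begin{Theorem}\label{outside}
Let $\lambda\to\pm m$ with $|\lambda|>m$.
\begin{enumerate}
\item[(a)] One has
$$
\xi(\lambda)=\pi^{-1}\Tr\arctan\big(s^{-1}W(V^\pm)\big)+o(s^{-\gamma}).
$$
If $V$ is sign-definite and $\nu>5$, then
$\xi(\lambda)=\big(1+o(1)\big)\pi^{-1}\Tr\arctan\big(s^{-1}W(V^\pm)\big)+O(1)$.
\item[(b)] If Assumption \ref{assErg} holds and $V^\pm$ has principal part $u^\pm$, then almost surely
$$
s^\gamma\xi(\lambda)\to\frac{\mathsf C(u^\pm)-\mathsf C(-u^\pm)}{2\cos\big(\pi/(\nu-1)\big)}\,.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
For a selfadjoint $Y\in S_1$ one has
\begin{equation}\label{arctan}
\int_\R\Phi(t/s;Y)\frac{\dd t}{1+t^2}
=\int_0^\infty\big[n_+(s/t;Y)-n_-(s/t;Y)\big]\frac{\dd t}{1+t^2}=\Tr\arctan(Y/s).
\end{equation}
So \eqref{GM}, \eqref{decomp}, Lemma \ref{index} with $a=t/s$, and Proposition \ref{remainder} give,
for each $\delta\in(0,1)$,
$$
\Tr\arctan(W_{-\delta}^\pm/s)+o(s^{-\gamma})\le\pi\xi(\lambda)\le\Tr\arctan(W_\delta^\pm/s)+o(s^{-\gamma}).
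$$
The remainders are $O(1)$ if $\nu>5$. Replacing $s$ by $(1\pm\eps)s$ changes each of the integrals
$\int_0^\infty n_\pm(s/t;Y)(1+t^2)^{-1}\dd t$ by a factor $1+O(\eps)$. This proves the statement on
sign-definite $V$. Together with \eqref{remove} and Lemma \ref{Schatten}(b), it also shows that the two
traces above differ from $\Tr\arctan(W_0^\pm/s)$ by at most
$C\big(\eps+(\delta/\eps)^\gamma\big)s^{-\gamma}$. Choosing $\eps=\sqrt\delta$ small gives the rest of (a).

Point (b) follows from (a), \eqref{arctan} and Corollary \ref{Weyl} by dominated convergence, because
$\int_0^\infty t^\gamma(1+t^2)^{-1}\dd t=\pi/(2\cos(\pi\gamma/2))$.
\end{proof}

Combining the two sides of the threshold, we obtain Levinson's theorem. We state it at $+m$; the
version at $-m$, with the signs reversed, is obtained in the same way.

\begin{Corollary}\label{Levinson}
Let $V^+\le0$, let $\lambda_j$ be the eigenvalues of $H$ in $(0,m)$ repeated according to
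multiplicity, and put
$$
\ell(\lambda):=\frac1\pi\sum_j\arctan\sqrt{\frac{m^2-\lambda_j^2}{\lambda^2-m^2}}\,,\qquad\lambda>m.
$$
\begin{enumerate}
\item[(a)] As $\lambda\searrow m$, one has $\xi(\lambda)=-\ell(\lambda)+o(s^{-\gamma})$. If $V\le0$ and
$\nu>5$, for instance if $V\le0$ has compact support, then
$\xi(\lambda)=-\big(1+o(1)\big)\ell(\lambda)+O(1)$.
\item[(b)] Let Assumption \ref{assErg} hold, and let $V^+$ have a principal part with
$\mathsf C(-u^+)>0$ (this is so if $u^+$ is negative definite at one point). Then almost surely
$$
\lim_{\eps\searrow0}\frac{\xi(m+\eps)}{\xi(m-\eps)}=\frac1{2\cos\big(\pi/(\nu-1)\big)}\,.
$$
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $M(r):=\#\{j\mid s(\lambda_j)>r\}$. Then $\pi\ell(\lambda)=\int_0^\infty M(s/t)(1+t^2)^{-1}\dd t$. By
Theorem \ref{inside}(a), $M(r)$ lies between $n_-\big((1\pm\eps)r;W(V^+)\big)$, up to an error which is
$o(r^{-\gamma})$ as $r\searrow0$, and is $O(1)$ if $V\le0$. Since $W(V^+)\le0$, point (a) follows from
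\eqref{arctan} and Theorem \ref{outside}(a). Point (b) follows from Theorems \ref{inside}(b) and
\ref{outside}(b).
\end{proof}

\begin{Remark}
The results at $+m$ also hold at the threshold $0$ for the Pauli pair $(D^2+V,D^2)$, with $V$ a
hermitian $2\times2$ matrix function, $V^+:=V$ and $s:=2|\lambda|^{1/2}$. Indeed, \eqref{GM} then
follows directly from \cite{Pus01}, since the operators are semibounded and the difference of their
resolvents is trace class. Formula \eqref{resolvent} is replaced by
$(D^2-k^2)^{-1}=[r(k)-r(-k)]/2k$, and the other arguments are unchanged.
\end{Remark}

%---------------------------------------------------------------------------
\section{Appendix}
%---------------------------------------------------------------------------

Here we prove Proposition \ref{sumrule}. Fix $j\in\{1,2,3\}$, let $h:=\e^{-\langle x/R\rangle}$, and
consider the real measures
$$
m_R(\dd t):=R^{-3}\Tr\big(h^{5/2}\sigma_jE^D(\dd t)h^{5/2}\big).
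$$
By \eqref{dia}, $\int(1+t^2)^{-2}\dd|m_R|\le C$. It suffices to prove the proposition along any
sequence $R\to\infty$ for which $m_R$ has a vague limit $m_\infty$ and $R^{-3}\int h^5B_j$ has a limit
$b$. In (i) we show that $m_\infty$ is a multiple of the Lebesgue measure, in (ii) we compute the
multiple, and in (iii) we pass to the densities.

(i) Let $F(t):=\prod_{l=1}^4(t-z_l)^{-1}$ with non-real $z_l$, and $r_l:=r(z_l)$. As in the proof of
Proposition \ref{traceclass}, $h^ar_lh^{1-a}=hr_l\big(1+O(1/R)\big)$ for each fixed $a$. So
$h^2F(D)h^2\in S_1$ by \eqref{dia}. Since $x_jh^{1/2}$ is bounded, cyclicity of the trace gives
$$
0=\Tr\big(h^{5/2}\,i[F(D),x_j]\,h^{5/2}\big)
=-\sum_{l=1}^4\Tr\big(h^{5/2}r_1\cdots r_l\,\sigma_j\,r_l\cdots r_4h^{5/2}\big).
$$
One has $\|hr_l\|_5\le CR^{3/5}$. Hence, up to an error $O(R^2)$, we may attach one factor $h$ to each
of the five resolvents, permute the factors cyclically, and move the weights back to the two ends.
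The $l$-th trace becomes $\Tr(h^{5/2}\sigma_jr_lF(D)h^{5/2})+O(R^2)$. Therefore
$\int F'\dd m_R=O(1/R)$, and $\int F'\dd m_\infty=0$ since $F'=O(|t|^{-5})$.

By the Helffer-Sj\"ostrand formula, each $F\in C_c^\infty(\R)$ is a superposition of the functions
$(t-i)^{-3}(t-z)^{-1}$. So $\int F'\dd m_\infty=0$ for all such $F$. Thus $m_\infty=c_0\,\dd t$ for a
constant $c_0$.

(ii) Let $p_t(x,y)$ be the kernel of $\e^{-t\Pi^2}$, which is dominated by the free heat kernel.
Expand $\e^{-tD^2}$, $0<t\le1$, in a Dyson series in $\sigma\cdot B$. The term of order zero does not
contribute to $\int\e^{-t\lambda^2}m_R(\dd\lambda)$, because $\tr\sigma_j=0$. The terms of order at
least two contribute $O(t^{1/2})$, uniformly in $R$. The term of order one equals
$$
2R^{-3}\int_0^t\dd t'\iint h(x)^5p_{t-t'}(x,y)B_j(y)p_{t'}(y,x)\,\dd x\,\dd y
=2tR^{-3}\int h(y)^5B_j(y)p_t(y,y)\,\dd y+O_t(1/R).
$$
We have $(4\pi t)^{3/2}p_t(y,y)\le1$. Moreover, the mean of this function over cubes of side $\sqrt t$
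tends to $1$ as $t\to0$, uniformly in the cube. Indeed, after rescaling to a unit cube the field is
$O(t)$. In a suitable gauge the potential then tends to $0$ locally uniformly, so the semigroups
converge strongly to the free one; and the trace of positive operators is lower semicontinuous under
strong convergence. Letting $R\to\infty$ and then $t\to0$, we find
$$
c_0\sqrt{\pi/t}=2t(4\pi t)^{-3/2}\big(b+o(1)\big),\qquad\hbox{that is,}\qquad c_0=b/4\pi^2.
$$

(iii) By \eqref{jump}, $m_R$ has on $(-\eta/2,\eta/2)$ the density
$$
\frac1{2\pi}R^{-3}\int h(x)^5\tr\big[\sigma_j\Gamma_t(x)\Gamma_t(x)^*\big]\dd x.
$$
Let $\chi$ be the characteristic function of a unit cube. The function
$t\mapsto\chi\Gamma_t\Gamma_t^*\chi$ is Lipschitz in norm by \eqref{blocks}, and is bounded in $S_{1/2}$
by Lemma \ref{Schatten}(a), both uniformly in the cube. It is therefore uniformly H\"older continuous
in $S_1$. So the densities are bounded and equicontinuous, and they converge pointwise to $c_0$. The
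value at $t=0$ is the assertion of Proposition \ref{sumrule}.\qed

%---------------------------------------------------------------------------
\end{document}
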